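# The scalar Pick property has no McCullough–Quiggin criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Complete Pick kernels are characterized by the positivity of one explicit matrix. Agler and McCarthy left open the problem of classifying scalar Pick kernels in the same way. We show that no matrix with entries rational in the kernel values does this, already on seven points, and that recognizing Pick kernels is coNP-hard. We also renorm $H^2$ so that Pick's theorem holds exactly for matrices with at most $n$ columns. Finally, we construct a rotation-invariant Pick space on the disc whose multiplier algebra is not isomorphic to that of any complete Pick space.

## 1. Introduction

Let $k$ be a positive definite kernel on a set $X$, with Hilbert space $H$. We say that $k$ has property $P(s,t)$ if the following holds. Whenever $x_1,\dots,x_N\in X$ and $s\times t$ matrices $W_i$ satisfy the *Pick condition*
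$$\big[(I-W_iW_j^*)\,k(x_i,x_j)\big]\ge0,$$
there is a contractive multiplier $\Phi:H^t\to H^s$ with $\Phi(x_i)=W_i$. Padding with zeros shows that $P(s,t)$ passes to smaller $s$ and $t$. The kernel is *Pick* if it has $P(1,1)$, and *complete Pick* if it has every $P(s,t)$.

### Known results

By the McCullough–Quiggin theorem [M, Q1, Q2], in the form given by Agler and McCarthy [AM1], a zero-free kernel is complete Pick if and only if, for a fixed base point $o$,
$$1-\frac{k(x,o)k(o,y)}{k(x,y)k(o,o)}\quad\text{is positive semidefinite.}\tag{1}$$
This criterion underlies the later theory, including Chu's characterization of complete Pick de Branges–Rovnyak spaces [C] and the recent work of Luo and Rydhe [LR]. Agler and McCarthy also proved that $P(1,t)$ for all $t$ implies the complete Pick property.

Of scalar Pick kernels they wrote: "We do not know how to classify such kernels in the sense of Theorem 1.2" [AM1, §1], that is, in the sense of (1). The known characterizations [AM1, AM2] quantify over all interpolation data or over families of operators.

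Quiggin [Q2] found a Pick kernel on a finite set that is not complete Pick, and Serra [S] gave further examples. I know these two works only at second hand, and I claim no novelty for the mere existence of such kernels. To my knowledge, the following three theorems are new.

### Results

Let $\mathcal K_N$ be the set of real positive definite $N\times N$ matrices with positive entries, regarded as kernels on $N$ points.

**Theorem A.**

1. *Let $N\ge7$. There is no Hermitian matrix $R(K)$ of any finite size, with entries rational in the entries of $K$ and denominators nonzero on $\mathcal K_N$, such that $K\in\mathcal K_N$ is Pick if and only if $R(K)\ge0$.*
2. *Deciding whether a matrix in $\bigcup_N\mathcal K_N$ with rational entries is a Pick kernel is coNP-hard.*

Part 1 answers the Agler–McCarthy problem negatively for criteria of the same kind as (1). By taking direct sums, it also excludes finite lists of such tests. Part 2 excludes every polynomial-time criterion, of whatever form, unless P = NP.

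**Theorem B.** *Let $n\ge1$, $m=n+1$, and*
$$B(x)=\frac1{12m^2-1}\Big(6m\sum_{\substack{1\le j\le 2m+1\\ j\ne m+1}}x^j-x^{m+1}\Big).$$
*Then $1/(1-B(z\bar w))$ is the reproducing kernel of an equivalent norm on $H^2(\mathbb D)$. It has $P(s,t)$ if and only if $t\le n$.*

For example, with $x=z\bar w$, the kernel
$$\frac{47}{47-12x-12x^2+x^3-12x^4-12x^5}$$
satisfies Pick's theorem for scalars and for all columns, but not for rows of length two.

**Theorem C.** *For each $n\ge1$ there is a kernel $\sum_j a_j(z\bar w)^j$ on $\mathbb D$, with $a_j>0$ and $a_{j+1}/a_j\to1$, such that:*

1. *it has $P(s,t)$ for all $s$ and all $t\le n$;*
2. *its multiplier algebra is not isomorphic, as an algebra, to the multiplier algebra of any complete Pick space.*

*In particular, its Hilbert space has no equivalent complete Pick norm.*

### Method

Parts of our argument resemble Chu's proof [C]. He rearranges a positivity condition into an inequality between positive kernels and reads it as a contractive containment of spaces. He then splits off the constants and divides to obtain a multiplier.

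We work with the Pick condition itself, rather than with (1). In §2 we show that, after a normalization, the extremal vectors of a multiplier are nearly constant, so that one can divide by them. This gives a sufficient condition for $P(s,t)$ that does not imply (1), and Theorems A and C follow from it. In §4 we use a similar rearrangement. It leaves a summand of dimension $t$, which we remove by imposing $t$ linear conditions.

## 2. A division criterion

**Proposition 1.** *Let $H=\mathbb C1\oplus H_0$ be an orthogonal decomposition of a reproducing kernel Hilbert space, where $\|1\|=1$ and $H_0=\{f:f(o)=0\}$. Suppose $H$ is an algebra and*
$$\|fg\|\le\varepsilon\|f\|\|g\|,\qquad|\chi(f)|\le\sigma\|f\|$$
*for all $f,g\in H_0$ and all characters $\chi$ of $H$. If $t\varepsilon^2(1+\sigma^2)<1$, then $H$ has $P(s,t)$ for every $s$.*

The proof perturbs an interpolant of minimal norm, as in [AM2, §2], after a Möbius normalization as in [H].

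*Proof.* Here $H$ is its own multiplier algebra, with an equivalent norm. Fix a finite nonempty $F\subset X$. Let $\mathcal I$ be the ideal of functions vanishing on $F$, and $P_{\mathcal I}$ the orthogonal projection onto it, applied entrywise. For a matrix $\Phi$ over $H$, put
$$\|\Phi\|_F=\|(I-P_{\mathcal I})M_\Phi\|.$$

The Pick condition says that the data multiply $H^t|_F$ contractively into $H^s|_F$. Testing on constants shows that the data are the restriction of some matrix $\Phi$ over $H$. The condition then reads $\|\Phi\|_F\le1$. By weak compactness there is an interpolant of minimal multiplier norm. If that norm exceeded $1$, dividing by it would contradict the following claim.

*Claim. If $\|M_\Phi\|=1$ and $\|\Phi\|_F<1$, then some multiplier of norm less than $1$ agrees with $\Phi$ on $F$.*

**Step 1: normalization.** Put $C=\Phi(o)$. Suppose $\|Cx\|=\|x\|=1$. Then
$$1\ge\|\Phi x\|^2=1+\|(\Phi-C)x\|^2,$$
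so $\Phi(p)x=Cx$ for all $p$. This contradicts $\|\Phi(p)\|\le\|\Phi\|_F<1$ for $p\in F$. Hence $\|C\|<1$.

The Möbius map
$$\mu_C(Z)=(I-CC^*)^{-1/2}(Z-C)(I-C^*Z)^{-1}(I-C^*C)^{1/2}$$
preserves the open and closed operator unit balls, and has inverse $\mu_{-C}$. By the Neumann series, it maps contractive multipliers to multipliers and commutes with evaluation and with compression to $\mathcal I^\perp$. So we may assume $\Phi(o)=0$.

**Step 2: extremal vectors are nearly constant.** Write $M=M_\Phi$ and $\delta=\varepsilon\sqrt t<1$. Let $P_0$ be the projection onto $H_0^t$. Testing on constants gives $\sum_{i,j}\|\Phi_{ij}\|^2\le t$. By Cauchy–Schwarz, $\|MP_0\|\le\delta$.

Since $I-P_0$ has finite rank, $M$ has essential norm less than $1$. Therefore $E=\ker(I-M^*M)$ is nonzero and finite-dimensional, and $I-M^*M\ge\kappa P_{E^\perp}$ for some $\kappa>0$. For $u\in E$,
$$\|P_0u\|=\|P_0M^*Mu\|\le\delta\|u\|,\qquad\|u(o)\|\ge\sqrt{1-\delta^2}\,\|u\|.$$

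**Step 3: division.** Let the columns of $U$ be an orthonormal basis of $E$. By Step 2, the constant matrix $U(o)$ has a left inverse $A$ with $\|A\|\le(1-\delta^2)^{-1/2}$. For every character $\chi$,
$$\|\chi(AU)-I\|\le\frac{\sigma\delta}{\sqrt{1-\delta^2}}<1.$$
By Gelfand theory, $\det(AU)$ is invertible in $H$. Define
$$\Psi=P_{\mathcal I}(\Phi U)\,(AU)^{-1}A.$$
Its entries lie in $\mathcal I$, and $\Psi u=P_{\mathcal I}(\Phi u)$ for $u\in E$. With $c=1-\|\Phi\|_F^2>0$, it follows that
$$\langle\Psi u,\Phi u\rangle=\|P_{\mathcal I}(\Phi u)\|^2\ge c\|u\|^2\qquad(u\in E).$$

Let $h=u+v$ with $u\in E$ and $v\perp E$. There is a constant $C_1$ such that, for $\theta>0$,
$$\|h\|^2-\|(\Phi-\theta\Psi)h\|^2\ge\kappa\|v\|^2+2\theta c\|u\|^2-C_1\theta\big(\|u\|\|v\|+\|v\|^2\big)-C_1\theta^2\|h\|^2.$$
For small $\theta$ the right side is at least $\theta c\|h\|^2$. Thus $\Phi-\theta\Psi$ proves the claim. ∎

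**Corollary 2.** *Let $H$ be a reproducing kernel Hilbert space that is an algebra containing $1$, and let $n\ge1$. For all large $\lambda$, the equivalent norm*
$$\big(|f(o)|^2+\lambda^2\|f-f(o)\|^2\big)^{1/2}$$
*has $P(s,t)$ for all $s$ and all $t\le n$.*

*Proof.* Multiplication is bounded by the closed graph and uniform boundedness theorems. So $\varepsilon=O(1/\lambda)$ in the new norm. The spectral radius formula allows $\sigma=\varepsilon$. ∎

## 3. Proof of Theorem A

### Kernels from graphs

Let $G=(V,E)$ be a finite simple graph with edge weights $c_e>0$. Let $X$ consist of the empty set, the singletons of $V$, and the edges. For $\tau>0$ define
$$k_\tau(A,A')=1+\tau^2|A\cap A'|+\begin{cases}\tau^4/c_A&\text{if }A=A'\in E,\\0&\text{otherwise.}\end{cases}$$
Put $x_i(A)=\tau\mathbf 1_{i\in A}$. The functions $1$, $x_i$ for $i\in V$, and $x_ix_j/\sqrt{c_{ij}}$ for $ij\in E$ form a basis of the functions on $X$. Declaring this basis orthonormal gives the kernel $k_\tau$. In particular $k_\tau\in\mathcal K_{|X|}$.

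Define $\gamma\ge0$ by
$$\gamma^2=4\max\Big\{\sum_{ij\in E}c_{ij}p_ip_j:\ p_i\ge0,\ \sum_ip_i=1\Big\}.$$

**Lemma 3.** *Suppose $0<\tau\le1$ and $\tau^2\le2c_e$ for all edges $e$. If $\gamma\le1-8\tau$, then $k_\tau$ is Pick. If $\gamma\ge1+8\tau$, then it is not.*

*Proof.* Take $o=\emptyset$. Write $H_0=H_1\oplus H_2$, where $H_1$ is spanned by the $x_i$ and $H_2$ by the $x_ix_j$ with $ij\in E$. The characters are the point evaluations, and $k_\tau(A,A)-1\le4\tau^2$. So we can take $\sigma=2\tau$. The basis vectors of $H_2$ are supported at single points, whence
$$\|qg\|\le\|g\|_\infty\|q\|\le2\tau\|g\|\|q\|\qquad(q\in H_2,\ g\in H_0).\tag{2}$$

For unit vectors $f=\sum f_ix_i$ and $g=\sum g_ix_i$ in $H_1$,
$$fg=\tau\sum_if_ig_ix_i+\sum_{ij\in E}(f_ig_j+f_jg_i)x_ix_j.\tag{3}$$
With $p_i=(|f_i|^2+|g_i|^2)/2$, Cauchy–Schwarz gives $|f_ig_j+f_jg_i|^2\le4p_ip_j$. Hence $\|fg\|\le\tau+\gamma$.

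For general $f=f'+f''$ and $g=g'+g''$ in $H_1\oplus H_2$, write $fg=f'g'+f''g+f'g''$. By (2), we can take $\varepsilon=\gamma+5\tau$. If $\gamma\le1-8\tau$, then
$$\varepsilon\sqrt{1+\sigma^2}\le(1-3\tau)(1+2\tau)<1,$$
and Proposition 1 shows that $k_\tau$ is Pick.

Conversely, suppose $k_\tau$ is Pick. Choose a maximizing $p$ and put $f=\sum\sqrt{p_i}\,x_i$. Then $\|f\|=1$, and $\|f^2\|\ge\gamma$ by (3).

Let $F=X\setminus E$. The space $H|_F$ has orthonormal basis $\{1,x_i\}$, and $x_ix_j=0$ on $F$ for $i\ne j$. So $f|_F$ has multiplier norm at most $\sqrt{1+\tau^2}$. By the Pick property it has an extension $f+q$, with $q\in H_2$, satisfying the same bound. Applying this multiplier to $1$ gives $\|q\|\le\tau$. Applying it to $f$ and using (2) gives
$$\gamma\le\|f^2\|\le\sqrt{1+\tau^2}+2\tau^2\le1+3\tau.\qquad∎$$

### Proof of part 1

We use a standard obstruction from real algebraic geometry (see [ABR]): an algebraic piece of the boundary of a set continues into its interior.

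Let $G$ be a triangle with weights $a,b,b$, together with $N-7$ isolated vertices. Then $|X|=N$, and
$$\gamma^2=\max_{0\le u\le1}\big(au^2+4bu(1-u)\big)=\begin{cases}a&\text{if }a\ge2b,\\[2pt] \dfrac{4b^2}{4b-a}&\text{if }a\le2b.\end{cases}$$
Put $g=a-4b(1-b)$. Along the parabola $g=0$ there are two behaviours.

* **(i)** Near a point with $0<b<\frac12$, we have $\gamma^2=a<1$.
* **(ii)** Near a point with $\frac12<b<1$, we have $\gamma^2-1=g/(4b-a)$. This changes sign across the parabola.

Suppose $R$ exists. A Hermitian matrix is positive semidefinite exactly when all its principal minors are nonnegative. Multiply each principal minor of $R(k_\tau)$ by the squared modulus of its denominator, and discard those that vanish identically. We obtain finitely many nonzero real polynomials $P_i$ such that, for $\tau,a,b>0$,
$$k_\tau\text{ is Pick}\iff P_i(\tau,a,b)\ge0\text{ for all }i.$$
Let $Q_i(a,b)$ be the lowest nonzero coefficient of $P_i$ as a polynomial in $\tau$. Let $\tau\to0$ and apply Lemma 3. Wherever $\gamma\ne1$ and no $Q_i$ vanishes, we get
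$$\gamma<1\iff Q_i(a,b)>0\text{ for all }i.\tag{4}$$

Write $Q_i=g^{m_i}S_i$, with $S_i$ not divisible by $g$. Each $S_i$ has only finitely many zeros on the parabola. Choose a point of type (i) and a point of type (ii) avoiding all these zeros.

Near the first point, (4) makes every $Q_i$ positive on both sides of the parabola. So every $m_i$ is even. Near the second point, each $Q_i$ therefore has the same sign on both sides. This contradicts (4) and (ii). ∎

### Proof of part 2

The Motzkin–Straus theorem [MS] states that the maximum of $\sum_{ij\in E}p_ip_j$ over the simplex is $\frac12(1-1/\omega)$, where $\omega$ is the clique number of $G$. Its use in hardness proofs for tensor norms is well known; see [HL].

Given $G$ and an integer $2\le r\le|V|$, take
$$c_e=\frac{2r+1}{2(2r-1)},\qquad\tau=\frac1{72r^2}.$$
Then $\gamma^2=\frac{2r+1}{2r-1}(1-1/\omega)<4$, and
$$\omega\le r\ \Rightarrow\ \gamma^2\le1-\frac1{2r^2-r},\qquad\omega>r\ \Rightarrow\ \gamma^2\ge1+\frac1{2r^2+r-1}.$$
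In both cases $|\gamma-1|\ge1/(9r^2)=8\tau$. By Lemma 3, $k_\tau$ is Pick if and only if $\omega\le r$. The rational matrix $k_\tau$ is computable in polynomial time, and deciding whether $\omega>r$ is NP-complete [Ka]. ∎

## 4. Proof of Theorem B

Put $N=m+1$, $\eta=1/(12m^2-1)$ and $\beta=6m\eta>1/(2m)$. Write $B=\sum_{j=1}^{2m+1}b_jx^j$. Then $b_N=-\eta$, all other $b_j$ equal $\beta$, and $B(1)=1$.

### The space

Let $1/(1-B)=\sum a_jx^j$, so that $a_0=1$ and $a_j=\sum_{i\le j}b_ia_{j-i}$. By induction, $a_j\ge\beta a_{j-1}>0$. Indeed, the only negative term is absorbed by the term $i=N-1$, since
$$\beta a_{j-N+1}\ge\beta^2a_{j-N}\ge\eta a_{j-N}.$$

For $|x|=1$ we have $|1-x^N|^2\le2|1-x|^2+2|1-x^{N-1}|^2$. Therefore
$$2\operatorname{Re}(1-B(x))=\sum_jb_j|1-x^j|^2\ge(\beta-2\eta)|1-x|^2.$$
By the minimum principle, the only zero of $1-B$ in $\overline{\mathbb D}$ is $1$. This zero is simple, because $B'(1)>0$. Hence $a_j\to1/B'(1)$, and the space $H$ with kernel $k=1/(1-B(z\bar w))$ is $H^2$ with an equivalent norm.

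Let $S$ be multiplication by $z$, and $P_0$ the projection onto $zH$, both acting entrywise on vectors. The identity $Bk=k-1$ says that
$$\sum_jb_jS^jS^{*j}=P_0.\tag{5}$$
For a polynomial $q$ with all zeros in $\mathbb D$, put $K_q=H\ominus qH$. For an $s\times t$ polynomial matrix $\Phi$, put $\|\Phi\|_q=\|M_\Phi^*|_{K_q^s}\|$. If $q$ has simple zeros, the Pick condition for the values of $\Phi$ at those zeros is $\|\Phi\|_q\le1$.

### Interpolation for $t\le n$

**Lemma 4.** *If $t\le n$ and $\|\Phi\|_q\le1$, then $\|P_0M_\Phi^*x\|\le\|x\|$ for all $x\in K_{zq}^s$.*

*Proof.* The quadratic form $\Gamma(y)=\|y\|^2-\|M_\Phi^*y\|^2$ is nonnegative on $K_q^s$. By (5), for every $y\in H^s$,
$$\sum_jb_j\Gamma(S^{*j}y)=\|P_0y\|^2-\|P_0M_\Phi^*y\|^2.\tag{6}$$
We rearrange this so that every term is nonnegative on $K_q^s$:
$$\|y(0)\|^2+\beta\sum_{j\ne N}\Gamma(S^{*j}y)=\Gamma(y)+\eta\Gamma(S^{*N}y)+\|(M_\Phi^*y)(0)\|^2.\tag{7}$$
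Here and below, $j\neq N$ ranges over $1\le j\le2m+1$.

For $j\ge1$ the vectors $e_j=S^{*j}x$ lie in $K_q^s$. Put $\Sigma=\sum_{j\ne N}\Gamma(e_j)$. Since $t<m$, there is a unit vector $p\in\mathbb C^m$ such that $y=\sum_{i=1}^mp_ie_i$ satisfies $(M_\Phi^*y)(0)=0$. By (7) and Cauchy–Schwarz,
$$\beta\sum_{j=1}^m\Gamma(S^{*j}y)\le\sum_{i=1}^m\Gamma(e_i)+\eta\sum_{i=1}^m\Gamma(e_{N+i})\le\Sigma.$$

For $1\le j\le m$ we have $S^{*j}y=p_{N-j}e_N+r_j$, where $\Gamma(r_j)\le\Sigma$, again by Cauchy–Schwarz. Hence
$$|p_{N-j}|^2\Gamma(e_N)\le2\Gamma(S^{*j}y)+2\Sigma.$$
Summing over $j$ gives $\Gamma(e_N)\le(2/\beta+2m)\Sigma\le6m\Sigma$. Therefore
$$\sum_jb_j\Gamma(e_j)=\beta\Sigma-\eta\Gamma(e_N)\ge0.$$
Now apply (6) with $y=x$. ∎

We continue by the one-step extension method of Agler and McCullough (see [AM3, M]). Parrott's theorem [P] states that if a row and a column of a $2\times2$ operator matrix are contractions, then the remaining entry can be chosen to make the whole matrix a contraction.

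Assume $t\le n$ and $\|\Phi\|_q\le1$. For a constant matrix $C$, consider the compression of $M_{\Phi+qC}$ to $K_{zq}$, as an operator
$$\mathbb C^t\oplus(K_{zq}\cap zH)^t\longrightarrow K_q^s\oplus(K_{zq}\ominus K_q)^s.$$
Its first row is a contraction by hypothesis. Its second column is a contraction by Lemma 4. Varying $C$ changes only the remaining entry. It changes that entry arbitrarily, because the projection of $q$ onto $K_{zq}$ spans $K_{zq}\ominus K_q$. So $\|\Phi+qC\|_{zq}\le1$ for some $C$.

Given data satisfying the Pick condition, let $q$ vanish simply at the nodes, and let $\Phi_0$ be a polynomial interpolant. Iterating the last step gives polynomial matrices $\Phi_l$ with
$$\|\Phi_l\|_{z^lq}\le1,\qquad\Phi_{l+1}\equiv\Phi_l\pmod{z^lq}.$$
The contractions $M_{\Phi_l}^*|_{K^s_{z^lq}}$ extend one another, and the union of their domains contains all polynomials. They define a contraction $Y:H^s\to H^t$ with $YS^*=S^*Y$. Thus $Y^*$ is a contractive multiplier. It interpolates the data, since $Y=M_{\Phi_0}^*$ on $K_q^s$.

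### Failure for $t>n$

It suffices to disprove $P(1,m)$. We adapt the row used in the necessity proof of (1); see [Kn]. Let $\Phi=\sqrt\beta\,(z,\dots,z^m)$. With $x=z\bar w$,
$$(1-\Phi(z)\Phi(w)^*)k(z,w)=1-\eta x^N+O(x^{N+1}).$$
It follows that $\|\Phi\|_{z^N}\le1$ and
$$\|M_\Phi^*z^N\|^2=(1+\eta/a_N)\|z^N\|^2.$$
Choose $0<r<1$ with $r^2(1+\eta/a_N)>1$.

For small $\tau>0$, the space $K_{z^N-\tau^N}$ has the basis
$$z^i\sum_{l\ge0}a_{i+lN}(\tau z)^{lN},\qquad0\le i<N.$$
As $\tau\to0$ this converges to a basis of $K_{z^N}$. Hence $\|r\Phi\|_{z^N-\tau^N}\le1$ for small $\tau$.

If $P(1,m)$ held, there would be contractive multipliers agreeing with $r\Phi$ at the roots of $z^N-\tau^N$. A normal families limit would give a contractive multiplier $\Psi\equiv r\Phi\pmod{z^N}$. But $M_\Psi^*z^N$ equals $rM_\Phi^*z^N$ plus a constant, and $M_\Phi^*z^N$ is orthogonal to the constants. So $\|M_\Psi\|^2\ge r^2(1+\eta/a_N)>1$, a contradiction. ∎

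## 5. Proof of Theorem C

In this section $c,C$ denote positive constants that may change from line to line. They do not depend on the indices $m$ and $r$.

### The space

For $m\ge1$ put
$$J_m=\{25^m\pm5\cdot25^i:0\le i<m\},\qquad J=\bigcup_mJ_m.$$
For $j\ge0$ put
$$L_j=\log\log(j+16)\ge1,\qquad d_j=L_j+\operatorname{dist}(j,J),\qquad\omega_j=(j+1)d_j.$$
Let $H$ be the space of holomorphic functions on $\mathbb D$ with orthonormal basis $u_j=z^j/\omega_j$.

Since $|d_{j+1}-d_j|\le2$ and $d_j\to\infty$, we have $\omega_{j+1}/\omega_j\to1$. For $i\le j$ we have $\omega_{i+j}\le2(j+1)(d_j+2i)$. Hence, for all $i,j$,
$$\frac{\omega_{i+j}}{\omega_i\omega_j}\le\frac2{i+1}+\frac2{j+1}+\frac4{d_id_j}.\tag{8}$$

**Lemma 5.** *$H$ is an algebra.*

*Proof.* We must show that each term on the right of (8), used as a weight in a convolution, gives a bounded bilinear map $\ell^2\times\ell^2\to\ell^2$. For the first two terms this follows from Cauchy–Schwarz and $\ell^1*\ell^2\subset\ell^2$. For the third, by Hölder's inequality it suffices to prove
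$$\Big\|\sum_jv_jz^j/d_j\Big\|_{L^4(\mathbb T)}\le C\|v\|_2.\tag{9}$$

We use the classical $\Lambda(4)$ argument [R]. Split $J=J^+\cup J^-$ according to the sign. Base-5 expansions with digits in $\{-2,\dots,2\}$ are unique. So an integer has at most four ordered representations as a sum of two elements of $J^+$, and likewise for $J^-$. Expanding $\|f^2\|_2^2$ on each part gives $\|f\|_4\le C\|f\|_2$ whenever the spectrum of $f$ lies in a translate of $J$.

Partition the nonnegative integers into sets $Z_h\subset J+h$, for $h\in\mathbb Z$, on which $\operatorname{dist}(\cdot,J)=|h|$. The left side of (9) is at most
$$C\sum_h(1+|h|)^{-1}\|v\mathbf 1_{Z_h}\|_2\le C\|v\|_2.\qquad∎$$

By Corollary 2, for large $\lambda$ the kernel
$$1+\lambda^{-2}\sum_{j\ge1}\omega_j^{-2}(z\bar w)^j$$
has $P(s,t)$ for all $s$ and all $t\le n$. Its multiplier algebra is $H$. This proves part 1.

For part 2, suppose that $\ell$ is a complete Pick kernel on a set $Y$ and that $\pi:\operatorname{Mult}(\ell)\to H$ is an algebra isomorphism.

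### Step 1: consequences of the complete Pick property

Both algebras are commutative, semisimple Banach algebras, so $\pi$ and $\pi^{-1}$ are continuous. Hence $\operatorname{Mult}(\ell)$ is reflexive, and bounded pointwise convergence in it implies weak convergence.

By [AM1, Lemma 1.1], $Y$ splits into mutually orthogonal pieces on each of which $\ell$ is zero-free. There is only one piece, since $H$ has no nontrivial idempotents. By [AM1, §4], after a rescaling that does not change the multipliers,
$$\ell(x,y)=\frac1{1-\langle\xi(x),\xi(y)\rangle},$$
where $\xi=(\xi_i)$ maps $Y$ into the open unit ball of some $\mathcal E=\ell^2(I)$. Moreover, every multiplier of $\ell$ is the composition with $\xi$ of a Drury–Arveson multiplier of the same norm.

For $v\in\mathcal E^{\otimes r}$ put $p_v=\sum v_{i_1\dots i_r}\xi_{i_1}\cdots\xi_{i_r}$. Since $\xi$ is a contractive row multiplier, $\|p_v\|_{\rm Mult}\le\|v\|$. Define $T_r:\mathcal E^{\otimes r}\to H$ by $T_rv=\pi(p_v)$. Then
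$$\|T_r\|\le C,\qquad T_{r+r'}(v\otimes v')=T_rv\cdot T_{r'}v'.\tag{10}$$

Let $\varphi\in\operatorname{Mult}(\ell)$. The homogeneous expansion of its Drury–Arveson extension gives symmetric tensors $v_r$ with $\sum\|v_r\|^2\le\|\varphi\|_{\rm Mult}^2$. The Abel means $\sum\theta^rp_{v_r}$ are bounded in multiplier norm and converge pointwise to $\varphi$ as $\theta\uparrow1$. They therefore converge weakly, so
$$|\langle\pi\varphi,h\rangle|\le\|\varphi\|_{\rm Mult}\Big(\sum_r\|T_r^*h\|^2\Big)^{1/2}.$$
Taking $\varphi=\pi^{-1}h$ gives
$$\|h\|^2\le C\sum_{r\ge0}\|T_r^*h\|^2\qquad(h\in H).\tag{11}$$

### Step 2: decay in a weaker norm

Since $\sum\omega_j^{-2}<\infty$, the kernel functions $k_z$ of $H$ exist and are norm-continuous for $z\in\overline{\mathbb D}$.

For a unit vector $v\in\mathcal E$, the powers $p_v^r$ are bounded and tend to zero pointwise on $Y$, hence weakly. Thus $|(T_1v)(z)|<1$ for every $z\in\overline{\mathbb D}$ and every unit $v$. So $\|T_1^*k_z\|<1$. By compactness, $\|T_1^*k_z\|\le\rho$ on $\overline{\mathbb D}$ for some $\rho\in(0,1)$. By (10), $\|T_r^*k_z\|\le\rho^r$.

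Let $v\in\mathcal E^{\otimes r}$ be finitely supported. By the product rule, $(T_rv)'$ is a sum of $r$ terms of the form
$$\sum_\alpha(T_1v_\alpha)'\,T_{r-1}e_\alpha.$$
Here $(e_\alpha)$ is the standard basis of $\mathcal E^{\otimes(r-1)}$ and $\sum\|v_\alpha\|^2=\|v\|^2$. Each such term is bounded pointwise by $\rho^{r-1}\big(\sum_\alpha|(T_1v_\alpha)'|^2\big)^{1/2}$. Since $\|f'\|_{H^2}\le\|f\|_H$, we obtain
$$\Big(\sum_j(j+1)^2\big|\widehat{T_rv}(j)\big|^2\Big)^{1/2}\le C(r+1)\rho^r\|v\|.\tag{12}$$
By density this holds for all $v\in\mathcal E^{\otimes r}$.

### Step 3: a bounded right inverse

Let $m$ be large. Put $N=2\cdot25^m$, $L=L_N$ and $R=\lceil L\rceil$. Then $L\sim\log m$. Define
$$\Omega=\{0\le j\le N:\ d_j\le L^4,\ d_{N-j}\le L^4\}.$$
Let $P_\Omega$ be the projection onto $H_\Omega=\operatorname{span}\{u_j:j\in\Omega\}$. Let
$$T=[T_0\ \cdots\ T_R]:\bigoplus_{r\le R}\mathcal E^{\otimes r}\to H,$$
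so that $\|T\|^2\le CL$.

By (12), $\|P_\Omega T_r\|\le CL^4(r+1)\rho^r$. Hence $\sum_{r>R}\|P_\Omega T_r\|^2\to0$ as $m\to\infty$. For large $m$, (11) now gives $\|T^*h\|\ge c\|h\|$ on $H_\Omega$. Thus $P_\Omega T$, as a map onto $H_\Omega$, has a right inverse of norm at most $C$.

### Step 4: counting singular values

Consider the bilinear form
$$D(f,g)=\langle fg,u_N\rangle=\sum_{j=0}^ND_j\langle f,u_j\rangle\langle g,u_{N-j}\rangle,\qquad D_j=\frac{\omega_N}{\omega_j\omega_{N-j}}.$$
Write $D\circ T$ for the form $D(T\cdot,T\cdot)$. By (10), its $(r,r')$ block has Hilbert–Schmidt norm $\|T_{r+r'}^*u_N\|\le C$. There are $(R+1)^2$ blocks, so $\|D\circ T\|_{HS}\le CL$.

Let $D_\Omega$ be the part of $D$ with $j\in\Omega$. For $j\notin\Omega$ we have $d_jd_{N-j}\ge L^4$. By (8), $D-D_\Omega$ is the sum of a form of Hilbert–Schmidt norm at most $C$ and a form of norm at most $4L^{-4}$.

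Consequently $D_\Omega\circ T$ is the sum of a form of Hilbert–Schmidt norm at most $CL$ and a form of norm at most $CL^{-3}$. Composing with the right inverse from Step 3 shows that the same is true of $D_\Omega$. Its $2m$-th largest singular value therefore satisfies
$$s_{2m}(D_\Omega)\le\frac{CL}{\sqrt m}+\frac C{L^3}.\tag{13}$$

On the other hand, the nonzero singular values of $D_\Omega$ are the numbers $D_j$ with $j\in\Omega$. The set $J_m$ has $2m$ elements and is invariant under $j\mapsto N-j$. On it $d_j\le L$, so $J_m\subset\Omega$. Also $\operatorname{dist}(N,J)\ge2N/5$, so $\omega_N\ge cN^2$. Hence $D_j\ge cL^{-2}$ for all $j\in J_m$.

Comparing with (13) gives
$$c\le\frac{CL^3}{\sqrt m}+\frac CL.$$
This is false for large $m$, because $L\sim\log m$. So no isomorphism $\pi$ exists.

Finally, an equivalent norm on $H$ has the same multiplier algebra, so it cannot be complete Pick. ∎
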